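\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}

\title{Computing Real Radicals of Few Quadrics in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

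\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which decomposes the real radical of a fixed number of
quadrics, in arbitrarily many variables, in randomized polynomial time. It also
handles $S$-radicals, and allows arbitrary degrees in a fixed number of
additional variables. No smoothness, compactness or dimension assumption is
made. For each minimal prime it returns the dimension, the degree and
straight-line programs for defining equations. The real dimension is obtained
in deterministic polynomial time.

The main ingredient is a canonical flag of Lagrange multipliers attached to
each real solution. It splits the solution set into polynomially many smooth
pieces of polynomial degree, and the Zariski closure of a piece is recovered
from one of its points. We also prove that the moment algorithm for real
radicals needs relaxation order at least $n$ on a system of five quadrics in
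$n+4$ variables, and at least $2^n$ on a system of $n+2$ quadrics in $n+3$
variables.
\end{abstract}

\section{Introduction}

Systems with many unknowns and a few quadratic constraints occur throughout
optimization and geometry. Trust region problems and intersections of
ellipsoids are typical cases. Their complex solutions are simple to describe:
$k$ quadrics define at most $2^k$ irreducible components, each of codimension
at most $k$. Their real solutions can lie deep in the singular locus, and then
neither the number of components nor their codimension is bounded in terms of
$k$. These components are described by the real radical $\sqrt[\R]{I}$ of the
ideal $I$ of the system.

General algorithms for the real radical, or for the Zariski closure of a
semialgebraic set, are given in \cite{BN,RV,SYZ}. The real dimension and smooth
real points are computed in \cite{LS,HHS}. The complexity bounds for these
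general problems are at least exponential in the number of variables.

Another family of methods uses moment matrices. It was introduced for finite
real varieties in \cite{LLR,LLMRT}, combined with facial reduction in
\cite{WRW}, and adapted to sparse systems in \cite{BB}. Baldi and Mourrain
\cite{BM} obtained from it an algorithm for the minimal real primes in any
dimension. They left the analysis of its complexity open.

For a fixed number of quadrics, Barvinok \cite{Bar} showed that homogeneous
feasibility is decidable in polynomial time. Grigoriev and Pasechnik \cite{GP}
computed a point in each connected component. Basu, Pasechnik and Roy
\cite{BPaR} computed Betti numbers for \emph{partly quadratic} systems, in
which a few variables have arbitrary degree. These results concern the topology
of the solution set. They do not determine its dimension or its equations.

We show that the minimal primes of the real radical of a partly quadratic
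system can be computed in randomized polynomial time in the bit model, and the
real dimension in deterministic polynomial time (Theorem~\ref{thm:main}). To
our knowledge, neither statement was known for a fixed number of quadrics. As
in \cite{BM}, a component in $N$ variables is presented by $N+1$ equations
coming from generic projections. Section~\ref{sec:radicals} specifies the input
and the encoding of these equations.

In Section~\ref{sec:moment} we show that the algorithm of \cite{BM} is not
polynomial on this class, and that it needs an exponential relaxation order on
general quadratic systems (Theorem~\ref{thm:lower}).

Our approach starts from the following observation. At a singular solution,
some linear combination of the quadrics has a critical point. Its critical set
is an affine subspace on which it vanishes identically. Restricting to this
subspace removes one equation at the cost of a few parameters, the multipliers.
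After at most $k$ steps the solution has become smooth, however many dimensions
were lost. Section~\ref{sec:flags} turns this into a partition of the solution
set into polynomially many smooth pieces. Multipliers are used as coordinates
for critical points in \cite{Bar,GP}. The repeated restriction resembles facial
reduction \cite{BW}, but here no convexity is available and the subspaces vary
with the solution.

In Section~\ref{sec:components} we bound the degree of the pieces and compute
their equations. This part adapts known lifting techniques
\cite{Kal,GLS,Str}. The complete algorithm is in Section~\ref{sec:computing},
and Section~\ref{sec:examples} contains examples and the limitations of the
result.

\section{Varieties and radicals}\label{sec:radicals}

Let $y=(y_1,\dots,y_m)$, $x=(x_1,\dots,x_n)$ and $N=m+n$. For $S\subset\R^N$ we
denote by $\cI(S)\subset\R[y,x]$ its vanishing ideal and by
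$\cl(S)\subset\C^N$ its Zariski closure. By the real Nullstellensatz
\cite[Ch.~4]{BCR}, $\cI(S)=\sqrt[\R]{I}$ when $S=\cV_\R(I)$, and $\cI(S)$ is
the $S$-radical of $I$ when $S$ is cut out in $\cV_\R(I)$ by non-strict
inequalities. The minimal primes of $\cI(S)$ correspond to the irreducible
components of $\cl(S)$. If $S$ is semialgebraic then $\dim S=\dim\cl(S)$, and
this dimension is preserved by semialgebraic bijections \cite[\S2.8]{BCR}.

The integers $k$ and $m$ are \emph{fixed}. The input consists of polynomials
$q=(q_1,\dots,q_k)$ in $\Z[y,x]$ of degree at most $2$ in $x$, and of a set
$T\subset\R^{m+k}$ given by a quantifier-free formula with integer polynomials.
All these polynomials are densely encoded. They define
\begin{equation}\label{eq:S}
 S=\{(y,x)\in\R^N \mid (y,q(y,x))\in T\}.
\end{equation}
This covers every Boolean combination of equations and inequalities on the
$q_i$. The real variety of $k$ quadrics is the case $m=0$, $T=\{0\}$. Any number
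of equations which are affine in $x$ count as a single $q_i$, by summing their
squares. Polynomial bounds always refer to the bit size $L\ge n$ of the input.

We work in real number fields $K$ of polynomial description size. We call a
polynomial over $K$ \emph{small} if the following are polynomially bounded:
its degree; the logarithm of a positive integer which makes all its
coefficients algebraic integers; and, in every embedding of $K$, the logarithm
of the sum of the absolute values of its coefficients. A small polynomial may
have exponentially many terms, but a small constant has polynomial bit size.
Sums and products of polynomially many small polynomials are small.

A \emph{program} is a division-free straight-line program over $K$, of
polynomial length, whose intermediate results are all small. It can be evaluated
in polynomial time at a vector of small constants or of small truncated power
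series in one variable. Berkowitz's algorithm \cite{Ber} gives a program for the
determinant of a matrix whose entries are given by a program.

We use two known algorithms. The first one is the main theorem of \cite{GP}.

\begin{theorem}[Grigoriev--Pasechnik]\label{thm:GP}
Fix $c$. Given integer polynomials $Q_1,\dots,Q_c$ of degree at most $2$ in any
number of variables, and a dense integer polynomial $p$ in $c$ variables, one
can compute in polynomial time real univariate representations of a set of real
zeros of $p(Q_1,\dots,Q_c)$ which meets every connected component of its real
zero set.
\end{theorem}

The second one is cylindrical decomposition, in the following form.

\begin{lemma}\label{lem:cad}
Fix $\ell$. Given a finite subset of $\Z[\theta_1,\dots,\theta_\ell]$, one can
compute in polynomial time a family $\cP=\cP_1\cup\dots\cup\cP_\ell$ containing
it, with $\cP_i\subset\Z[\theta_1,\dots,\theta_i]$, and the signs of $\cP$ on
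the cells of a partition of $\R^\ell$ with these properties.
\begin{enumerate}
\item The cells are connected and semialgebraic, and $\cP$ has constant signs
on each of them.
\item Let $\theta$ lie in a cell $C$. For each $i$ for which this is possible,
choose $p_i\in\cP_i$ with $p_i(\theta)=0\ne\partial_ip_i(\theta)$. Near $\theta$,
the cell $C$ is the zero set of the chosen $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run Collins's algorithm \cite{Col}, \cite[Ch.~11]{BPR}, closing each $\cP_i$
under $\partial_i$ before projecting it. This takes polynomial time for fixed
$\ell$ and gives (i).

If the cell of level $i$ under $\theta$ is a sector, an element of $\cP_i$
vanishing at $\theta$ vanishes on an interval in the direction $\theta_i$, so
there is no $p_i$. If it is a section, then $\theta_i$ is a root of finite
multiplicity of an element of $\cP_i$, and a suitable derivative is a possible
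$p_i$. Any such $p_i$ vanishes on the whole section. By the implicit function
theorem it defines the section locally, inside the cylinder over the cell of
level $i-1$. Induction on $i$ gives (ii).
\end{proof}

\section{Moment relaxations}\label{sec:moment}

At order $d$, the algorithm of \cite{BM} computes a generic truncated positive
functional $\sigma^*$ vanishing on the truncated ideal. It then computes the
kernel $\ann_d(\sigma^*)$ of its moment matrix in degree $d$. This kernel
consists of elements of $\sqrt[\R]{I}$ of degree at most $d$. The algorithm
stops when all the components of the complex zero set of $\ann_d(\sigma^*)$ are
real, and this zero set is then $\cl(\cV_\R(I))$.

Generators of a prime ideal can have doubly exponential degree \cite{Chi}. The
stopping criterion only requires set-theoretic equations, so we bound the degree
of those.

\begin{theorem}\label{thm:lower}
Let $I$ be the ideal of one of the systems
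\begin{gather}
 u=1+s^2+t^2,\quad v=su,\quad \sum_{i=1}^n x_i^2=u,\quad
 \sum_{i=1}^n i\,x_i^2=v,\quad \sum_{i=1}^n i^2x_i^2=sv;\label{eq:five}\\
 u=1+s^2+t^2,\quad su=\sum_{i=1}^n2^{i-1}x_i,\quad x_i^2=ux_i\quad(1\le i\le n).
 \label{eq:many}
\end{gather}
If $\cl(\cV_\R(I))$ is the complex zero set of polynomials of degree at most
$d$, then $d\ge n$ for \eqref{eq:five} and $d\ge2^n$ for \eqref{eq:many}. In
particular, the algorithm of \cite{BM} does not stop before these orders.
\end{theorem}

\begin{proof}
Let $D$ be the smooth conic on which $1+s^2+t^2=0$ and all the other coordinates
vanish. In both systems, real solutions have $u\ge1$.

System \eqref{eq:five} implies $\sum_i(i-s)^2x_i^2=sv-2sv+s^2u=0$. Its real
solutions therefore form the $n$ hyperbolas
\[
 s=i,\qquad x_j=0\ \ (j\ne i),\qquad x_i^2=u=1+i^2+t^2,\qquad v=iu .
\]
The real solutions of \eqref{eq:many} form the $2^n$ parabolas $x=u\beta$,
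$s=\sum_i2^{i-1}\beta_i$, $u=1+s^2+t^2$, with $\beta\in\{0,1\}^n$.

In both cases let $\nu$ be the number of curves. The coordinate $s$ is constant
on each curve, with distinct values. The Zariski closure of each curve meets $D$
in the two points where $t^2=-1-s^2$. By B\'ezout's theorem, a polynomial of
degree less than $\nu$ vanishing at these $2\nu$ points vanishes on $D$. But $D$
is not contained in $\cl(\cV_\R(I))$, because $s$ takes infinitely many values
on $D$.
\end{proof}

For the five quadrics \eqref{eq:five}, the full moment matrix thus has at least
$\binom{2n+4}{n}\ge2^n$ rows. The example also shows that polynomials of bounded
degree cannot describe the output, which is why we encode equations by programs.

\section{Flags of multipliers}\label{sec:flags}

\subsection{The flag of a solution}

We introduce variables $z=(z_1,\dots,z_k)$ and put $f_j=q_j-z_j$. Fix
$(y,x)\in S$ and $z=q(y,x)$. We regard the $f_j$ as functions on $\R^n$
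vanishing at $x$. The differentials $df_j$ and the gradients $\nabla f_j$ are
taken in these $n$ variables only.

We define sets $J_0\supsetneq J_1\supsetneq\dots\supsetneq J_e$ and affine
subspaces $F_0\supset F_1\supset\dots\supset F_e$ containing $x$. We write
$E_i$ for the direction of $F_i$. Start with $J_0=\{1,\dots,k\}$ and
$F_0=\R^n$. Given $J_{i-1}$ and $F_{i-1}$, consider the linear forms
\[
 df_j(x)|_{E_{i-1}},\qquad j\in J_{i-1}.
\]
If they are independent, stop with $e=i-1$. Otherwise let $J_i$ be the set of
those $j\in J_{i-1}$ whose form is not a combination of the preceding ones. For
$j\in J_{i-1}\setminus J_i$ there are unique real numbers $\lambda_{jl}$ such
that
\begin{equation}\label{eq:g}
 g_j=f_j-\sum_{l\in J_i,\ l<j}\lambda_{jl}f_l
\end{equation}
satisfies $dg_j(x)|_{E_{i-1}}=0$. Put
\begin{equation}\label{eq:F}
 F_i=\{x'\in F_{i-1}\mid dg_j(x')|_{E_{i-1}}=0
 \text{ for all } j\in J_{i-1}\setminus J_i\}.
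\end{equation}
This is an affine subspace because $g_j$ is quadratic. The derivative of $g_j$
vanishes along every segment of $F_i$, so
\begin{equation}\label{eq:const}
 g_j \text{ is constant on } F_i\qquad(j\in J_{i-1}\setminus J_i).
\end{equation}

\begin{definition}
The \emph{type} of $(y,x)$ is the pair $\tau=(J,\rho)$, where
$J=(J_0,\dots,J_e)$ and $\rho_i=n-\dim F_i$. Its \emph{parameter} is
$\theta=(y,z,\lambda)\in\R^\ell$.
\end{definition}

Since $e\le k$, there are $O(n^k)$ possible types. The number of parameters
satisfies $\ell\le m+k+\binom k2$, independently of $n$. The essential point is
that \eqref{eq:g} and \eqref{eq:F} determine the subspaces $F_i$ from $J$ and
$\theta$ alone, without knowledge of $x$.

\subsection{Equations for a type}

We use the classical expression of the pseudoinverse through the characteristic
polynomial \cite{Dec}. For a real matrix $A$ with $n$ columns, write
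$\det(t\,\mathrm{Id}+A^\top A)=\sum_{i=0}^nc_it^{n-i}$ and $c_{n+1}=0$. For
$0\le\rho\le n$ put
\[
 \Psi(A,\rho)=\sum_{i<\rho}c_i(-A^\top A)^{\rho-1-i},\qquad
 \Pi(A,\rho)=c_\rho\,\mathrm{Id}-A^\top A\,\Psi(A,\rho).
\]

\begin{lemma}\label{lem:proj}
We have $\rank A=\rho$ if and only if $c_\rho\ne0=c_{\rho+1}$. In this case
$\Pi(A,\rho)/c_\rho$ is the orthogonal projector onto $\ker A$. If moreover
$Ax+a=0$ is solvable, then $x^\circ=-\Psi(A,\rho)A^\top a/c_\rho$ is a
solution.
\end{lemma}

\begin{proof}
The $c_i$ are the elementary symmetric functions of the eigenvalues of
$A^\top A$, which are nonnegative. This gives the first claim. If
$\mu_1,\dots,\mu_\rho$ are the nonzero eigenvalues, then
$\Pi(A,\rho)=\prod_i(\mu_i\,\mathrm{Id}-A^\top A)$, which gives the second.
Finally $\Pi(A,\rho)A^\top=0$, so $A^\top(Ax^\circ+a)=0$. Thus $x^\circ$
minimizes $\|Ax+a\|$.
\end{proof}

Fix a type $\tau$ and regard $\theta$ as a vector of variables. We define
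systems $A_i(\theta)x+a_i(\theta)=0$ over $\Z[\theta]$ and matrices
$\Pi_i=\Pi(A_i,\rho_i)$. The system of index $0$ is $0=0$, so that
$\Pi_0=\mathrm{Id}$. The system of index $i$ is obtained from that of index
$i-1$ by appending
\begin{equation}\label{eq:lin}
 \Pi_{i-1}\nabla g_j(x)=0\qquad(j\in J_{i-1}\setminus J_i).
\end{equation}
Let $x^\circ(\theta)$ be the vector of Lemma~\ref{lem:proj} for
$(A_e,a_e,\rho_e)$. Let $B_\tau\subset\R^\ell$ be defined by
\[
 (y,z)\in T,\qquad \rank A_i=\rho_i\ \ (i\le e),\qquad
 A_ex^\circ+a_e=0,\qquad g_j(x^\circ)=0\ \ (j\notin J_e).
\]
With the convention $J_{e+1}=J_e$, and with empty determinants equal to $1$, put
\begin{gather*}
 \Gamma(\theta,x)=\prod_{i=0}^{e}
 \det\big(\nabla f_j^\top\,\Pi_i\,\nabla f_l\big)_{j,l\in J_{i+1}},\\
 M_\tau=\{(\theta,x)\mid\theta\in B_\tau,\ \ A_ex+a_e=0,\ \
 f_j=0\ (j\in J_e),\ \ \Gamma\ne0\}.
\end{gather*}
The construction has at most $k+1$ stages. Each stage computes a characteristic
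polynomial and matrix powers over a polynomial ring in a fixed number of
variables. Hence $A_i$, $a_i$, $\Pi_i$ and a quantifier-free formula for
$B_\tau$ are computed in polynomial time.

\begin{proposition}\label{prop:bij}
The map $\pr(\theta,x)=(y,x)$ is a bijection from $M_\tau$ onto the set of points
of $S$ of type $\tau$.
\end{proposition}

\begin{proof}
Let $(y,x)\in S$ have type $\tau$ and parameter $\theta$. By induction on $i$ and
Lemma~\ref{lem:proj}, the system of index $i$ defines $F_i$ and has rank
$\rho_i$, and $\Pi_i$ is a positive multiple of the projector onto $E_i$. Both
$x$ and $x^\circ$ lie in $F_e$, so \eqref{eq:const} gives
$g_j(x^\circ)=g_j(x)=0$ for $j\notin J_e$. Up to nonzero constants, the factors
of $\Gamma$ are the Gram determinants of the forms $df_j(x)|_{E_i}$,
$j\in J_{i+1}$. These forms are independent, so $(\theta,x)\in M_\tau$.

Conversely, let $(\theta,x)\in M_\tau$. By the rank conditions, the system of
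index $i$ defines the subspace $F_i$ given by \eqref{eq:g} and \eqref{eq:F}, and
this subspace contains $x$ and $x^\circ$. By \eqref{eq:const}, $g_j(x)=0$ for
$j\notin J_e$. Since $f_j(x)=0$ for $j\in J_e$, descending induction in
\eqref{eq:g} gives $f_j(x)=0$ for all $j$. Thus $z=q(y,x)$ and $(y,x)\in S$.

As $\Gamma\ne0$, the forms $df_j(x)|_{E_{i-1}}$ with $j\in J_i$ are independent.
By \eqref{eq:lin}, each form with $j\in J_{i-1}\setminus J_i$ is the combination
of the preceding forms of $J_i$ with coefficients $\lambda_{jl}$. The last factor
of $\Gamma$ shows that the construction stops at $e$. So $(y,x)$ has type $\tau$
and parameter $\theta$, which also proves injectivity.
\end{proof}

\subsection{Smooth pieces}

We apply Lemma~\ref{lem:cad} to the polynomials defining $B_\tau$. For a cell
$C\subset B_\tau$, let $M_{\tau,C}$ be the set of $(\theta,x)\in M_\tau$ with
$\theta\in C$. At a point $\omega=(\theta,x)$ of $M_{\tau,C}$ we form a
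\emph{local system} $G_\omega\subset\Z[\theta,x]$, consisting of:
\begin{itemize}
\item the polynomials $p_i$ of Lemma~\ref{lem:cad}(ii);
\item $\rho_e$ entries of $A_ex+a_e$ for which the rows of $A_e(\theta)$ are
independent;
\item the polynomials $f_j$, $j\in J_e$.
\end{itemize}

\begin{proposition}\label{prop:smooth}
The Jacobian matrix of $G_\omega$ has independent rows at $\omega$, and
$G_\omega=0$ defines $M_{\tau,C}$ near $\omega$. Hence $M_{\tau,C}$ is a real
analytic manifold of dimension
\[
 r=\dim C+n-\rho_e-|J_e|=\ell+n-|G_\omega| .
\]
The restriction of $\pr$ to $M_{\tau,C}$ is an immersion.
\end{proposition}

\begin{proof}
The $p_i$ depend only on $\theta$ and have a triangular Jacobian. The
differentials in $x$ of the other equations are independent, since the $df_j$,
$j\in J_e$, are independent on $E_e=\ker A_e$. For nearby parameters in $C$, the
system $A_ex+a_e=0$ is solvable and has rank $\rho_e$, so it is equivalent to the
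chosen rows. The condition $\Gamma\ne0$ is open. This proves the first two
statements.

Let $(\dot y,\dot z,\dot\lambda,\dot x)$ be a tangent vector with $\dot y=0$ and
$\dot x=0$. Then $\dot z=0$, because $z=q(y,x)$ on $M_\tau$. Suppose that
$\dot\lambda_{jl}=0$ for all $j\notin J_{i-1}$, which is vacuous for $i=1$. The
matrix $\Pi_{i-1}$ depends only on $y$ and these multipliers. Differentiating
\eqref{eq:lin} therefore gives
\[
 \sum_{l\in J_i,\ l<j}\dot\lambda_{jl}\,\Pi_{i-1}\nabla f_l=0
 \qquad(j\in J_{i-1}\setminus J_i).
\]
Since $\Gamma\ne0$, these $\dot\lambda_{jl}$ vanish as well. By induction
$\dot\lambda=0$.
\end{proof}

\begin{definition}
A \emph{piece} of $S$ is the image under $\pr$ of a connected component of some
$M_{\tau,C}$. A \emph{sample} of the piece is a real algebraic point $\omega$ of
this component, together with $G_\omega$.
\end{definition}

By Proposition~\ref{prop:bij}, the pieces form a partition of $S$.

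\subsection{Sampling the pieces}

We first extend Theorem~\ref{thm:GP} to coefficients depending on parameters.

\begin{lemma}\label{lem:sample}
Fix $\ell$ and $c$. Let $Q_1,\dots,Q_c\in\Z[\theta_1,\dots,\theta_\ell,x]$ have
degree at most $2$ in $x$, and let $p$ be an integer polynomial in $\ell+c$
variables. One can compute in polynomial time a finite set of real zeros of
$p(\theta,Q_1,\dots,Q_c)$ meeting every connected component of its real zero set.
\end{lemma}

\begin{proof}
Put $v_0=(1,x)$ and write
$Q_i=\sum_{|\alpha|\le d}\theta^\alpha\,v_0^\top Q_{i,\alpha}v_0$ with integer
matrices $Q_{i,\alpha}$. For $1\le|\alpha|\le d$, introduce a vector $v_\alpha$
of $n+1$ new variables. There are polynomially many of them, and
$\tilde Q_i=\sum_\alpha v_0^\top Q_{i,\alpha}v_\alpha$ is quadratic. If
$\epsilon_j$ is the $j$-th unit vector, then
\[
 \sum_{|\alpha|<d}\|v_{\alpha+\epsilon_j}-\theta_jv_\alpha\|^2
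 =U_j-2\theta_jV_j+\theta_j^2W_j,
\]
where $U_j,V_j,W_j$ are quadratic in $(x,v)$. Hence
\[
 p(\theta,\tilde Q_1,\dots,\tilde Q_c)^2
 +\sum_{j=1}^\ell\big(U_j-2\theta_jV_j+\theta_j^2W_j\big)
\]
is a polynomial in $c+4\ell$ polynomials of degree at most $2$. Its real zero set
is the graph of $v_\alpha=\theta^\alpha v_0$ over the given zero set. We conclude
by Theorem~\ref{thm:GP}.
\end{proof}

\begin{theorem}\label{thm:pieces}
A list of samples, containing at least one for each piece of $S$, can be computed
in deterministic polynomial time. In particular, $S$ has polynomially many
pieces.
\end{theorem}

\begin{proof}
Fix $\tau$ and a cell $C\subset B_\tau$. Let $\tilde C$ be the set of $\theta$ at
which exactly the same elements of $\cP$ vanish as on $C$. It is a union of
cells. Each of them is open in $\tilde C$ by Lemma~\ref{lem:cad}(ii), and hence
also closed in $\tilde C$.

With one more parameter $\theta_0$, consider the equations
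\[
 \sum_{p\in\cP,\ p|_C=0}p^2=0,\qquad \|A_ex+a_e\|^2=0,\qquad
 f_j=0\ (j\in J_e),\qquad
 \theta_0\,\Gamma\prod_{p\in\cP,\ p|_C\ne0}p=1 .
\]
They involve $x$ only through $\|A_ex+a_e\|^2$, the $f_j$, and the at most
$(k+1)k^2$ matrix entries in $\Gamma$. This is a bounded number of polynomials of
degree at most $2$ in $x$. So Lemma~\ref{lem:sample} applies to the sum of the
squares of the equations.

After forgetting $\theta_0$, every connected component of $M_{\tau,C}$ is a
connected component of the solution set, and therefore receives a point. We keep
the points with $\theta\in B_\tau$; they all lie in $M_\tau$. Their local systems
are found by evaluation and linear algebra over $\Q(\omega)$. There are
polynomially many pairs $(\tau,C)$.
\end{proof}

\section{Real irreducible components}\label{sec:components}

In this section we fix a piece $\Sigma$ of dimension $r$ with a sample $\omega$.
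We put $K=\Q(\omega)$, $\xi=\pr(\omega)$ and $Z=\cl(\Sigma)$.

\subsection{Degree}

\begin{proposition}\label{prop:degree}
The variety $Z$ is irreducible of dimension $r$, and the image of every
neighbourhood of $\omega$ in its component is Zariski dense in $Z$. If $d\ge1$
bounds the degrees of $G_\omega$ in $\theta$, then
\[
 \deg Z\le 2^k\binom{n+\ell}{\ell}d^{\,\ell}.
\]
\end{proposition}

\begin{proof}
The first statements follow from the identity theorem on a connected analytic
manifold, and from $\dim\cl(\Sigma)=\dim\Sigma$.

Let $V\subset\C^{\ell+n}$ be the unique irreducible component of $G_\omega=0$
through the smooth point $\omega$. It has dimension $r$, and its real points near
$\omega$ are Zariski dense in it. Thus $Z$ is the closure of $\pr(V)$. Let
$V^\circ\subset V$ be the Zariski open set where the Jacobian of $G_\omega$ has
full rank and $\pr$ is an immersion. It contains $\omega$, so $\pr(V^\circ)$
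contains a dense open subset of $Z$.

A generic affine space of codimension $r$ therefore meets $Z$ in $\deg Z$ points
of $\pr(V^\circ)$. Their preimages in $V^\circ$ are isolated solutions of a
system of $\ell+n$ equations, namely $G_\omega$ and $r$ affine equations. All
these equations have degree at most $d$ in $\theta$. At most $k$ of them have
degree $2$ in $x$, and the others have degree at most $1$ in $x$. By the
multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated solutions is
at most the coefficient of $\alpha^\ell\beta^n$ in
$2^k(d\alpha+\beta)^{\ell+n}$.
\end{proof}

From now on, $\delta$ is the maximum of this bound over all the computed samples.
It is polynomially bounded.

\subsection{Genericity}

Let $\pi\colon\C^N\to\C^r$ and $\eta\colon\C^N\to\C$ be affine maps vanishing at
$\xi$. The coefficients of their linear parts are chosen independently and
uniformly in $\{1,\dots,R\}$. Recall that a nonzero polynomial of degree $d$
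vanishes at such a random point with probability at most $d/R$. We say that $\pi$
is \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item $\pi\circ\pr$ is a system of local coordinates on $M_{\tau,C}$ at $\omega$;
\item the kernel of its linear part meets the cone at infinity of $Z$ only at the
origin.
\end{enumerate}
By Proposition~\ref{prop:smooth}, (a) fails with probability at most $r/R$. For
(b), we cut the cone by the $r$ linear forms in turn. At each step there are at
most $\delta$ components, so (b) fails with probability at most $r\delta/R$.

Assume that $\pi$ is good. By (b), $\pi|_Z$ is a finite morphism of degree
$\deg Z$. Its fibres have at most $\deg Z$ points, with equality in general, and
$\|v\|=O(1+\|\pi(v)\|)$ for $v\in Z$.

\begin{lemma}\label{lem:integral}
Let $g\in\C[y,x]$ have degree at most $d$. Then $(\pi,g)(Z)$ is the zero set of
an irreducible polynomial
\[
 h_g(u,t)=t^\kappa+b_1(u)t^{\kappa-1}+\dots+b_\kappa(u),
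 \qquad \kappa\le\deg Z,\quad \deg b_j\le jd .
\]
\end{lemma}

\begin{proof}
The function $g|_Z$ is integral over $\C[u]$, where $u=\pi$. Its minimal
polynomial $h_g$ has coefficients in $\C[u]$ and degree at most $\deg Z$. The
image of the finite map $(\pi,g)$ is closed of dimension $r$, so it is the whole
hypersurface $h_g=0$. The roots of $h_g(u,\cdot)$ are thus $O((1+\|u\|)^d)$,
which bounds the degrees of the $b_j$.
\end{proof}

\subsection{Test for vanishing}

By (a), the equations $G_\omega(\omega+w)=0$ and $\pi(\pr(\omega+w))=u$ have a
unique power series solution $w(u)$ over $K$ with $w(0)=0$. Put
$\varphi(u)=\pr(\omega+w(u))$. By Proposition~\ref{prop:degree}, a polynomial $g$
vanishes on $Z$ if and only if $g\circ\varphi=0$.

\begin{lemma}\label{lem:taylor}
A program for the homogeneous parts of $\varphi$, up to any polynomially bounded
degree, can be constructed in polynomial time.
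\end{lemma}

\begin{proof}
After multiplication by the inverse of the Jacobian matrix, the equations read
$w=\Lambda u+\Phi(w)$, where $\Phi$ has no terms of degree less than $2$. The
matrix $\Lambda$ and the map $\Phi$ have polynomially many coefficients, all
small. The part $w_j(u)$ of degree $j$ is the coefficient of $s^j$ in
$s\Lambda u+\Phi(\sum_{i<j}w_i(u)s^i)$. This recursion is a straight-line program
of polynomial length.

It remains to check that the $w_j$ are small. Let $\Delta$ be a common
denominator of the coefficients of $\Lambda$ and $\Phi$. Let $H\ge1$ bound the
sum of their absolute values in every embedding. Unrolling the recursion writes
each coordinate of $w_j$ as a sum over plane rooted trees with $j$ leaves and no
vertex with exactly one child. There are at most $6^j$ such trees, and each has
at most $2j-1$ vertices. So $\Delta^{2j-1}$ is a denominator for $w_j$, and the
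absolute values of the coefficients of each coordinate sum to at most
$6^jH^{2j-1}$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $g$ have degree at most $d$, and let $a\in\{1,\dots,R\}^r$ be random. If $g$
vanishes on $Z$, then
\[
 g(\varphi(sa))\equiv0 \pmod{s^{d\delta+1}} .
\]
Otherwise this congruence holds with probability at most $d\delta/R$.
\end{proposition}

\begin{proof}
The first claim is clear. If $g|_Z\ne0$, then $b_\kappa\ne0$ in
Lemma~\ref{lem:integral}. The identity $h_g(u,g\circ\varphi)=0$ shows that
$g\circ\varphi$ divides $b_\kappa$ in $\C[[u]]$. So $g\circ\varphi$ has a nonzero
homogeneous part of degree at most $d\delta$. The congruence forces this part to
vanish at $a$.
\end{proof}

\subsection{Equations}

Let $h=h_\eta$. It is monic in $t$, and its total degree is
$\kappa=\deg_th\le\delta$. We call $h(\pi,\eta)$ a \emph{random equation} of $Z$.
We compute it as in Kaltofen's factorization of straight-line programs
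\cite{Kal}.

\begin{proposition}\label{prop:equation}
The polynomial $h$ has coefficients in $K$. Its degree $\kappa$ and a program for
it can be computed in randomized polynomial time, with probability of failure
$O(\delta^5/R)$.
\end{proposition}

\begin{proof}
Put $\psi=\eta\circ\varphi$, and let $a=(a_1,\dots,a_r)$ be indeterminates. For
$1\le j\le\delta$, consider the condition
\begin{equation}\label{eq:pade}
 P(s,\psi(sa))\equiv0\pmod{s^{\delta^2+1}}
\end{equation}
on a polynomial $P(s,t)$ of total degree $j$ in which $t^j$ has coefficient $1$.
It is a linear system over $K[a]$ in the other coefficients of $P$. It has
$\delta^2+1$ equations, and its entries have degree at most $\delta^2$ in $a$.

The polynomial $h(sa,t)$ is irreducible in $\C(a,s)[t]$, because $\C(a,s)$ is a
purely transcendental extension of $\C(sa_1,\dots,sa_r)$. Suppose that a solution
$P$ of \eqref{eq:pade} over $\C(a)$ is not divisible by $h(sa,t)$. Their resultant
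in $t$ is then a nonzero polynomial in $s$ of degree at most $\delta^2$. It is a
polynomial combination of $P$ and $h(sa,t)$. Substituting $t=\psi(sa)$ shows that
it is divisible by $s^{\delta^2+1}$, a contradiction. Thus \eqref{eq:pade} has no
solution for $j<\kappa$, and has the unique solution $h(sa,t)$ for $j=\kappa$. By
uniqueness, $h\in K[u,t]$.

Choose $a_0\in\{1,\dots,R\}^r$ at random. Except with probability
$O(\delta^5/R)$, the matrices and augmented matrices of all these systems keep
their ranks at $a_0$. Linear algebra at $a_0$ then finds $\kappa$, and a square
subsystem for $j=\kappa$ whose determinant $\Delta(a)$ is nonzero at $a_0$.
Cramer's rule and the substitution $s=1$ give
$h(a,t)=\Theta(a,t)/\Delta(a)$. Lemma~\ref{lem:taylor} provides programs for
$\Theta$ and $\Delta$.

We remove the division by Strassen's method \cite{Str}. The polynomial $h(u,t)$
is the sum of the coefficients of $1,\zeta,\dots,\zeta^\kappa$ in the series
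\[
 \frac{\Theta(a_0+\zeta(u-a_0),t)}{\Delta(a_0+\zeta(u-a_0))}.
\]
The denominator has the nonzero constant term $\Delta(a_0)\in K$. Modulo
$\zeta^{\kappa+1}$, its inverse is a geometric sum with $\kappa+1$ terms. All
intermediate results are small.
\end{proof}

\begin{proposition}\label{prop:define}
Fix good maps $\pi$ for the random equations below, and take probabilities over
the independent choices of the maps $\eta$.
\begin{enumerate}
\item A random equation vanishes on $Z$. It vanishes at a given point
$v\in\C^N\setminus Z$ with probability at most $\delta/R$.
\item We have $\kappa=\deg Z$, except with probability at most $\delta^2/R$.
\item Except with probability $O((N+1)\delta^{N+2}/R)$, the complex zero set of
$N+1$ random equations is $Z$, and their Jacobian matrix has rank $N-r$ at a
general point of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:integral}, the equation vanishes at $v$ if and only if
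$\eta(v)=\eta(v')$ for one of the at most $\delta$ points $v'\in Z$ with
$\pi(v')=\pi(v)$.

(ii) It suffices that $\eta$ separate the points of one fibre of cardinality
$\deg Z$.

(iii) We add the equations one at a time. By B\'ezout's inequality, the current
zero set has at most $\delta^N$ components. On each component not contained in
$Z$, choose a point outside $Z$. By (i), the next equation is nonzero at all these
points, except with probability at most $\delta^{N+1}/R$. The dimension of the
zero set outside $Z$ then drops, and after $N+1$ steps this set is empty.

For the rank, choose a smooth point $v\in Z$ such that every $\pi$ is \'etale at
$v$ and has $\deg Z$ points in its fibre through $v$. If $\eta$ separates this
fibre, then $\partial_th(\pi(v),\eta(v))\ne0$. The differential of the equation
at $v$ is then a nonzero multiple of the unique conormal vector of $Z$ congruent
to $d\eta$ modulo the components of $d\pi$. This vector is a surjective linear
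function of $d\eta$. Hence $N-r$ of these vectors are independent, except with
probability at most $N/R$.
\end{proof}

\section{Computing the real radical}\label{sec:computing}

We now assemble the preceding steps.

\begin{algo}[Real radical]\label{algo:main}\leavevmode

\noindent\textbf{Input:} polynomials $q_1,\dots,q_k$ and a set $T$, defining $S$
as in \eqref{eq:S}.
\begin{enumerate}
\item For each type $\tau$, compute $B_\tau$ and its cells
(Lemma~\ref{lem:cad}).
\item Compute samples $\omega_1,\dots,\omega_\nu$ of the pieces
(Theorem~\ref{thm:pieces}). Let $Z_i$ be the closure of the piece of $\omega_i$.
\item For each $i$, compute $\deg Z_i$ and $N+1$ random equations of $Z_i$
(Proposition~\ref{prop:equation}).
\item For each pair $(i,j)$, test whether the equations of $Z_j$ vanish on $Z_i$
(Proposition~\ref{prop:test}).
\item Keep one copy of each $Z_i$ which is maximal for inclusion.
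\end{enumerate}
\textbf{Output:} the dimensions, degrees, samples and equations of the remaining
$Z_i$.
\end{algo}

\begin{theorem}\label{thm:main}
Fix $k$ and $m$, and let $S\subset\R^N$ be given as in \eqref{eq:S} by an input
of bit size $L$.
\begin{enumerate}
\item The dimension of $S$ can be computed deterministically in time polynomial
in $L$.
\item In time polynomial in $L$ and $b$, and with probability at least
$1-2^{-b}$, Algorithm~\ref{algo:main} lists the minimal primes $\mathfrak p$ of
$\cI(S)$. For each of them it returns the dimension and the degree of
$\cV_\C(\mathfrak p)$, and programs for $N+1$ elements of $\mathfrak p$. These
elements have complex zero set $\cV_\C(\mathfrak p)$ and generate the maximal
ideal of $\R[y,x]_{\mathfrak p}$.
\item Given an arithmetic formula for $g\in\Z[y,x]$, one can decide whether
$g\in\cI(S)$ in randomized polynomial time.
\end{enumerate}
\end{theorem}

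\begin{proof}
Steps (i) and (ii) of the algorithm are deterministic and polynomial by
Theorem~\ref{thm:pieces}. If there is no sample, then $S$ is empty and
$\cI(S)=(1)$. Otherwise, the pieces partition $S$, so $\dim S$ is the largest of
the numbers $r$ of Proposition~\ref{prop:smooth} at the samples. This proves the
first statement.

We have $\cl(S)=\bigcup_iZ_i$, and each $Z_i$ is irreducible by
Proposition~\ref{prop:degree}. The maximal $Z_i$ are therefore the components of
$\cl(S)$. Suppose that all random choices succeed. By
Proposition~\ref{prop:define}, the equations of step (iii) have zero set $Z_j$.
So step (iv) decides whether $Z_i\subset Z_j$, and step (v) returns the
components. The equations have real coefficients by
Proposition~\ref{prop:equation}. They generate the maximal ideal of the local ring
by Proposition~\ref{prop:define}(iii) and the Jacobian criterion.

The numbers $\nu$ and $\delta$ are polynomially bounded. The probabilities of
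failure in Section~\ref{sec:components} thus add up to at most
$L^{O(1)}\delta^{N+2}/R$. This is at most $2^{-b}$ for a choice of $R$ with
$\log R$ polynomial in $L$ and $b$. Each computation of step (iii) takes place in
one field $\Q(\omega_i)$. Each test of step (iv) evaluates a program at a small
series truncated at order $\delta^2+1$, over the field $\Q(\omega_i,\omega_j)$.
This field has polynomial degree and is constructed in polynomial time. No field
containing all the samples is needed. This proves the second statement.

Finally, $g\in\cI(S)$ if and only if $g$ vanishes on every $Z_i$. A formula is a
program, so the last statement follows from Lemma~\ref{lem:taylor} and
Proposition~\ref{prop:test}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Real solutions inside the singular locus}

\begin{example}
Let $q_1=x_1^2+x_2^2$, $q_2=x_3^2+x_4^2-x_1x_5$ and $T=\{0\}$. The complex variety
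has dimension $3$. At a real solution with $x_5\ne0$ we have $df_1=0$ and
$df_2=-x_5\,dx_1$. Hence $J_1=\{2\}$ and $F_1=\{x_1=x_2=0\}$. The form $df_2$
vanishes on $E_1$, so a second step is needed. It gives $J_2=\emptyset$, and $F_2$
is the $x_5$-axis. At the origin, $J_1=\emptyset$ and $F_1=\{0\}$. The pieces are
two half-lines and a point. Step (v) keeps one component, with ideal
$(x_1,x_2,x_3,x_4)$.
\end{example}

\subsection{Pieces of different dimensions}

\begin{example}
Consider the Whitney umbrella $q_1=x_1^2-yx_2^2$, with $m=1$ and $T=\{z_1=0\}$.
The solutions with $\nabla f_1\ne0$ have $e=0$ and include pieces of dimension
$2$. The other solutions have $J_1=\emptyset$ and $F_1=\{x_1=yx_2=0\}$. They form
the two halves of the $y$-axis, where $\rho_1=2$, and the $x_2$-axis, where
$\rho_1=1$. Step (v) keeps only the surface. If we add $y<0$ to the definition of
$T$, only the handle remains, and $\cI(S)=(x_1,x_2)$.
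\end{example}

\subsection{Limitations}

The exponent of the running time depends on $k$ and $m$. Because of the
cylindrical decomposition, our proof gives an exponent which is exponential in
$m+k^2$. The algorithm is exact and has not been implemented. The equations that
it returns determine each minimal prime, but need not generate it.

Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:main}(i) extends neither to an
unbounded number of quadrics nor to a single quartic, since the equation
$\sum_i(x_i^2-1)^2+(\sum_ia_ix_i)^2=0$ encodes the partition problem.

Theorem~\ref{thm:lower} concerns the order at which the moment algorithm stops.
We have not settled whether, for arbitrary ideals, an order polynomial in the
number of variables and the degree suffices to find the low degree elements of the
real radical.

\end{document}
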